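# Center-of-Mass Dynamics of Rashba Spin-Orbit Coupled Bose-Einstein Condensates in the Thomas-Fermi Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped condensate with Rashba spin-orbit coupling (SOC) has a slow center-of-mass oscillation whose period has been described by a numerical fit. We derive this motion from the nonlinear Gross-Pitaevskii equation, with no ansatz for the evolving state. In the Thomas-Fermi limit, every ground state of the symmetric miscible system is a single plane wave. After a transverse trap shift its momentum circles the Rashba ring, with a period given by complete elliptic integrals. The fitted law has the correct leading term at weak and at strong SOC, but an incorrect first correction at both ends. For generic phase-dependent interactions, the slow oscillation disappears in the same limit.

---

A displaced condensate in a harmonic trap oscillates at the trap frequency, whatever its interactions [1]. SOC breaks the Galilean invariance behind this theorem, so the center-of-mass (COM) motion becomes a many-body problem. Zhang, Mao and Zhang [2] derived the general Gross-Pitaevskii (G-P) equation for Rashba SOC, with six interaction constants $C_1,\dots,C_6$. They considered two laser setups: a "simple" one with $C_3=C_4=C_5=0$, and a "complex" one with phase-dependent interactions. Simulating a trap shift $D$ perpendicular to the condensate momentum, they found a second period. For the simple system with SOC strength $\gamma$ they fitted it by

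$$T=2\pi(1+\gamma/D),\tag{1}$$

and they compared the effect to Zitterbewegung.

Later theories rely on approximations. For Raman SOC, Chen and Zhai [3] use a Gaussian with its spin locked to the momentum, while Bao and Cai [4] obtain approximate COM equations and a semiclassical limit of the linear problem. For Rashba SOC, Larson, Anderson and Altland [5] study the classical lower-band equations of noninteracting atoms, and note that a transverse shift makes a wave packet encircle the Dirac point. Variational motion on the Rashba ring appears in [6], and linearized hydrodynamics in [7]. We know of no derivation of the period from the interacting equation. The difficulty is that the dispersion is not convex, and the condensate starts exactly where its transverse mass is infinite. In this Letter we prove the following.

(i) In the Thomas-Fermi (TF) limit of the miscible simple system, the COM of any transversely shifted ground state follows an explicit orbit for any finite time. Its slow period is $T=2\pi F(\gamma/D)$, where $F$ is given by Eq. (18) and $F(s)=s+2/s+O(s^{-3})$ for large $s$.

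(ii) The independence of $T$ from the interactions, observed in [2], holds when $C_1=C_6$. For a miscible plane wave with $C_1\ne C_6$, the strength $\gamma$ is replaced by an explicit smaller value.

(iii) For generic interactions, including the complex system with any unequal scattering lengths, the TF limit has no slow period. The COM oscillates at the bare trap frequency.

We use oscillator units in two dimensions and the Pauli matrices $\boldsymbol\tau=(-\sigma_y,\sigma_x,\sigma_z)$. For a normalized spinor $\Phi$, write $\rho=|\Phi|^2$, $\mathbf m=\Phi^\dagger\boldsymbol\tau\Phi/\rho$ and $V=r^2/2$. The subscript $12$ denotes the in-plane part of a three-vector. The G-P equation of [2] is $i\partial_t\Phi=\delta E/\delta\Phi^\dagger$, where

$$E=\Big\langle \tfrac12p^2-\gamma\,\mathbf p\cdot\boldsymbol\tau+V\Big\rangle+\frac g2\int\rho^2f(\mathbf m),\tag{2}$$

$$\begin{aligned}g\rho^2f={}&C_1|\Phi_\uparrow|^4+C_6|\Phi_\downarrow|^4+2C_2|\Phi_\uparrow\Phi_\downarrow|^2\\&+4\,\mathrm{Re}\big[(C_3|\Phi_\uparrow|^2+C_4|\Phi_\downarrow|^2)\Phi_\uparrow^*\Phi_\downarrow\big]+2\,\mathrm{Re}\big[C_5(\Phi_\uparrow^*\Phi_\downarrow)^2\big].\end{aligned}$$

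Thus $f$ is a quadratic polynomial on the Bloch sphere. We assume repulsive interactions and choose $g>0$ so that $\min f=1$. The *TF limit* is $g\to\infty$ with $f$, $\gamma>0$ and $D$ fixed.

We work in the space $\{\Phi\in H^2:r^2\Phi\in L^2\}$. Ground states exist by compactness and belong to this space. Solutions in it are global by the standard Brezis-Gallouët argument [8], since the energy bounds the $H^1$ norm. They conserve $E$ and obey

$$\tfrac{d}{dt}\langle\mathbf r\rangle=\langle\mathbf p\rangle-\gamma\langle\boldsymbol\tau_{12}\rangle,\qquad \tfrac{d}{dt}\langle\mathbf p\rangle=-\langle\mathbf r\rangle.\tag{3}$$

In particular, ground states have $\langle\mathbf r\rangle=0$ and $\langle\mathbf p\rangle=\gamma\langle\boldsymbol\tau_{12}\rangle$. Shifting a state $\Phi_0$ by $\mathbf D$ means taking $\Phi(\mathbf r,0)=\Phi_0(\mathbf r-\mathbf D)$.

Set $\mu=\sqrt{g/\pi}$ and $\rho_{TF}=(\mu-V)_+/g$, and define

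$$U_{\mathbf X}=\int\Big[\tfrac12|\mathbf r-\mathbf X|^2\rho+\tfrac g2\rho^2f\Big]-\tfrac23\mu .$$

Completing the square gives

$$U_0=\frac g2\int(\rho-\rho_{TF})^2+\int(V-\mu)_+\rho+\frac g2\int\rho^2(f-1).\tag{4}$$

Let $u_g\ge0$ minimize the scalar energy $E_{sc}[u]=\int(\frac12|\nabla u|^2+Vu^2+\frac g2u^4)$ at unit norm, and write the minimum as $\frac23\mu+e_g$. Below, $A$ denotes constants independent of $g$.

**Lemma 1.** One has $U_{\mathbf X}\ge\frac12|\langle\mathbf r\rangle-\mathbf X|^2$, and $e_g$ is bounded over all $g>0$. For $\mu\ge2$,

$$\int\rho\sqrt{f-1}\le A\sqrt{U_0/\mu},\qquad \int\rho(f-1)\le A\big(\mu^{-1/3}U_0+\mu^{-4/3}\big),\qquad e_g\le A\frac{\log\mu}{\mu}.\tag{5}$$

*Proof.* The first claim follows from $U_{\mathbf X}=U_{\langle\mathbf r\rangle}+\frac12|\langle\mathbf r\rangle-\mathbf X|^2$ and a translate of (4).

The disc $V\le2\mu$ has area $4\pi\mu$. By Cauchy-Schwarz it contributes at most $\sqrt{8U_0/\mu}$ to the first integral in (5). The mass outside it is at most $\min(1,U_0/\mu)\le\sqrt{U_0/\mu}$.

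For the second integral put $h=\mu^{1/3}$. The set $g\rho\ge h$ contributes at most $2U_0/h$. We bound the mass of the set $g\rho<h$ in three parts:

- Where $\mu-V\ge2h$, we have $\rho\le g(\rho-\rho_{TF})^2/h$, so the mass is at most $2U_0/h$.
- Where $V-\mu\ge2h$, the mass is at most $U_0/2h$.
- The remaining region has area at most $8\pi h$, and hence mass at most $8h^2/\mu^2$.

For $e_g$, use the trial density proportional to $\min(v,v^2)/g$, with $v=(\mu-V)_+$. Its normalization factor is $1+O(\mu^{-2})$, its kinetic energy is $O(\mu^{-1}\log\mu)$, and (4) with $f=1$ is $O(\mu^{-2})$. A Gaussian bounds $e_g$ for $\mu\le2$. ∎

If $f(\mathbf a)=1$ and $\chi_{\mathbf a}$ is a unit spinor with Bloch vector $\mathbf a$, the plane wave

$$\Phi_{\mathbf a}=e^{i\gamma\mathbf a_{12}\cdot\mathbf r}u_g\chi_{\mathbf a}\quad\text{has}\quad E=\tfrac23\mu+e_g-\tfrac12\gamma^2|\mathbf a_{12}|^2.\tag{6}$$

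A shift adds $D^2/2$ to the energy of this state or of a ground state. Also $\frac12p^2-\gamma\mathbf p\cdot\boldsymbol\tau+\frac12\gamma^2=\frac12(\mathbf p\cdot\boldsymbol\tau-\gamma)^2\ge0$. After shifting either state we therefore have, for all times,

$$U_0(t)\le\bar U:=e_g+\tfrac12D^2+\tfrac12\gamma^2(1-|\mathbf a_{12}|^2).\tag{7}$$

We begin with the ground state of the miscible simple system, $C_1=C_6>C_2$, where $f=1+cm_3^2$ with $c>0$. The plane-wave phase is known from mean-field and numerical studies [2,9]. For the dynamics we need to prove that one direction is selected across the whole cloud.

**Theorem 1.** In the TF limit of this system, $|\langle\mathbf p\rangle|\to\gamma$ and $|\langle\boldsymbol\tau_{12}\rangle|\to1$, uniformly over ground states.

*Proof.* We use the usual density-spin decomposition (see, e.g., [10]). With $\mathbf j=\mathrm{Im}(\Phi^\dagger\nabla\Phi)/\rho$ and $\mathbf S=\sqrt\rho\,\mathbf m\in H^1$,

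$$|\nabla\Phi|^2=|\nabla\sqrt\rho|^2+\rho j^2+\tfrac14\rho|\nabla\mathbf m|^2,\qquad \mathrm{Re}\,\Phi^\dagger\mathbf p\cdot\boldsymbol\tau\,\Phi=\rho\,\mathbf j\cdot\mathbf m+\tfrac12\mathbf S\cdot\mathrm{curl}\,\mathbf S.$$

Integration by parts gives $\int\mathbf S\cdot\mathrm{curl}\,\mathbf S=2\int S_3(\partial_1S_2-\partial_2S_1)$. Moreover $\frac12j^2-\gamma\mathbf j\cdot\mathbf m\ge-\frac12\gamma^2$. Comparing a ground state with (6) for an in-plane $\mathbf a$, we obtain

$$\tfrac12\|\nabla\sqrt\rho\|^2+U_0+\tfrac18\int\rho|\nabla\mathbf m|^2\le e_g+\sqrt2\,\gamma\|S_3\|\,\|\nabla\mathbf S\|.\tag{8}$$

Here $|\nabla\mathbf S|^2=|\nabla\sqrt\rho|^2+\rho|\nabla\mathbf m|^2$, and (5) bounds $\|S_3\|^2=c^{-1}\int\rho(f-1)$. The last term in (8) is at most $\frac1{16}\|\nabla\mathbf S\|^2+8\gamma^2\|S_3\|^2$, so for large $\mu$ it can be absorbed. This gives

$$\|\nabla\mathbf S\|^2+U_0=O(\mu^{-1}\log\mu),\qquad\|S_3\|^2=O(\mu^{-4/3}\log\mu).$$

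By the definition of $e_g$, the first two terms of (8) add up to at least $e_g$. Hence

$$\int\rho|\nabla\mathbf m|^2=O(\mu^{-7/6}\log\mu)=o(1/\mu).$$

Fix $0<\beta<1$. Let $\mathcal D=\{V\le(1-\beta)\mu\}$, $\rho_0=\beta/(2\pi\mu)$ and $\tilde{\mathbf m}=\min(1,\rho/\rho_0)\,\mathbf m$. On $\mathcal D$ we have $\rho_{TF}\ge2\rho_0$. By (4), the set $\mathcal B=\mathcal D\cap\{\rho<\rho_0\}$ therefore has area at most $8\pi U_0/\beta^2$. Consequently

$$\int_{\mathcal D}|\nabla\tilde{\mathbf m}|\le\rho_0^{-1/2}\Big(|\mathcal D|^{1/2}\|\sqrt\rho\,\nabla\mathbf m\|+2|\mathcal B|^{1/2}\|\nabla\sqrt\rho\|\Big)=o(\sqrt\mu).$$

The $L^1$ Poincaré inequality gives $\int_{\mathcal D}|\tilde{\mathbf m}-\bar{\mathbf m}|=o(\mu)$, where $\bar{\mathbf m}$ is the mean of $\tilde{\mathbf m}$ on $\mathcal D$.

Now $\rho_{TF}\le1/(\pi\mu)$, and $\|\rho-\rho_{TF}\|_{L^1}\to0$ by (4). The set $\mathcal B$ has vanishing mass, and $\rho_{TF}$ has mass $\beta^2$ outside $\mathcal D$. Thus $\limsup\int\rho|\mathbf m-\bar{\mathbf m}|\le2\beta^2$. Since

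$$1-|\langle\boldsymbol\tau\rangle|^2\le\int\rho|\mathbf m-\bar{\mathbf m}|^2\le2\int\rho|\mathbf m-\bar{\mathbf m}|$$

and $\beta$ is arbitrary, $|\langle\boldsymbol\tau\rangle|\to1$. Finally $\langle\tau_3\rangle\to0$ and $\langle\mathbf p\rangle=\gamma\langle\boldsymbol\tau_{12}\rangle$. ∎

We now turn to the COM motion. Take $C_3=C_4=C_5=0$ and $C_2<\min(C_1,C_6)$, so that

$$f=1+c(m_3-\lambda)^2,\qquad\lambda=\frac{C_6-C_1}{C_1+C_6-2C_2}\in(-1,1).$$

Put $\kappa=\sqrt{1-\lambda^2}$ and $k=\kappa\gamma$. For $C_1=C_2=C_6$ we set $c=\lambda=0$. The reference orbit solves the classical equations of [5], with $k$ in place of $\gamma$:

$$\dot{\mathbf X}=\mathbf P-k\frac{\mathbf P}{|\mathbf P|},\qquad\dot{\mathbf P}=-\mathbf X,\qquad\mathbf X(0)=D\hat{\mathbf x},\quad\mathbf P(0)=k\hat{\mathbf y}.\tag{9}$$

Write $\mathbf P=R\mathbf n$, with polar angle $\Theta$, and set $w=R-k$. Conservation of angular momentum and energy gives

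$$\dot\Theta=kD/R^2,\qquad\dot w^2+w^2+k^2D^2/R^2=D^2.\tag{10}$$

The radial potential is strictly convex, and $\ddot w(0)=D^2/k>0$. Hence $w$ is nonnegative and periodic, with some period $t_r$. It vanishes exactly at the times $t_j=jt_r$, near which

$$w=\frac{D^2}{2k}(t-t_j)^2+O\big((t-t_j)^4\big).\tag{11}$$

**Theorem 2.** Fix an integer $N\ge1$ and let $\theta=2-\sqrt3$. Shift $\Phi_0$ by $D\hat{\mathbf x}$, with $D>0$, and let $\mathrm{err}=\max_{0\le t\le Nt_r}|\langle\mathbf r\rangle-\mathbf X|/D$.

(a) Let $C_1=C_6>C_2$, and let $\Phi_0$ be any ground state, with axes chosen so that $\langle\mathbf p\rangle$ points along $\hat{\mathbf y}$. Then $\mathrm{err}\to0$ in the TF limit.

(b) Let $c>0$ and $\Phi_0=\Phi_{(0,\kappa,\lambda)}$. Then $\mathrm{err}=O(g^{-\theta^N/8})$ in the TF limit.

(c) Let $C_1=C_6\ge C_2$ and $\Phi_0=\Phi_{(0,1,0)}$. Then $\mathrm{err}=O(D^{-\theta^N})$ as $D\to\infty$ at fixed $\gamma/D$, uniformly in the interaction strengths.

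The proof uses a modulated energy, a method due to Brenier [11]. We first find an exact identity for it, and then carry the resulting estimate through the degenerate times $t_j$.

Let $\parallel$ and $\perp$ denote components along $\mathbf n$ and $\hat{\mathbf z}\times\mathbf n$. Define

$$\boldsymbol\xi=\mathbf p-\mathbf P,\quad\mathbf a=\kappa\mathbf n+\lambda\hat{\mathbf z},\quad Q=1-\mathbf a\cdot\boldsymbol\tau,\quad Z=\tau_3-\lambda,\quad B=\boldsymbol\xi\cdot\boldsymbol\tau-\gamma Q.$$

Note that $Q\ge0$, $Q^2=2Q$ and $\kappa-\tau_\parallel=(Q+\lambda Z)/\kappa$. Set

$$b=\|B\Phi\|,\quad y=\frac\gamma\kappa\langle Q\rangle,\quad d=|\langle\mathbf p\rangle-\mathbf P|,\quad\nu=\frac{\gamma\lambda R}{\kappa}-\frac{\dot\Theta}2,$$

$$L=\tfrac12b^2+wy+U_{\mathbf X}.$$

All three terms of $L$ are nonnegative.

**Lemma 2.** Every solution satisfies

$$\frac d{dt}\big(L+\nu\langle Z\rangle\big)\le\dot w\,y+\dot\Theta\,b\sqrt{2ky}+\dot\nu\langle Z\rangle,\qquad\kappa y\le b+d.\tag{12}$$

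*Proof.* The Pauli algebra gives $\frac12B^2=\frac12\xi^2-\gamma\boldsymbol\xi\cdot\boldsymbol\tau+k\xi_\parallel+\gamma^2Q$. Substituting $\mathbf p=R\mathbf n+\boldsymbol\xi$, we find

$$\tfrac12p^2-\gamma\mathbf p\cdot\boldsymbol\tau+\tfrac12(k^2-w^2)-w\xi_\parallel=\tfrac12B^2+\frac{\gamma w}\kappa Q+\frac{\gamma\lambda R}\kappa Z.$$

Since $\dot{\mathbf X}=w\mathbf n$, this means that

$$\mathcal M:=L+\frac{\gamma\lambda R}\kappa\langle Z\rangle=E-\tfrac23\mu+\tfrac12(k^2-w^2+X^2)-\dot{\mathbf X}\cdot\langle\boldsymbol\xi\rangle-\mathbf X\cdot\langle\mathbf r\rangle.\tag{13}$$

Differentiate using (3), (9) and $\dot{\mathbf P}-\ddot{\mathbf X}=k\dot{\mathbf n}$:

$$\begin{aligned}\dot{\mathcal M}&=-\ddot{\mathbf X}\cdot\langle\boldsymbol\xi\rangle+\dot{\mathbf P}\cdot\langle\boldsymbol\xi+k\mathbf n-\gamma\boldsymbol\tau\rangle\\&=\gamma\dot w\langle\kappa-\tau_\parallel\rangle+\gamma\dot\Theta\langle\kappa\xi_\perp-R\tau_\perp\rangle.\end{aligned}$$

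The interaction commutes with $\tau_3$, so $\frac d{dt}\langle Z\rangle=2\gamma\langle\xi_\perp\tau_\parallel-(R+\xi_\parallel)\tau_\perp\rangle$. Subtracting $\frac d{dt}(\frac12\dot\Theta\langle Z\rangle)$ cancels the term $R\tau_\perp$ and leaves

$$\frac d{dt}\big(L+\nu\langle Z\rangle\big)=\dot w\,y+\gamma\dot\Theta\langle M\rangle+\dot\nu\langle Z\rangle,\qquad M=\xi_\perp(\kappa-\tau_\parallel)+\xi_\parallel\tau_\perp.$$

The operator $M$ factorizes through $B$ and $Q$:

$$B\tau_3Q-Q\tau_3B=i\big\{(\boldsymbol\xi\times\hat{\mathbf z})\cdot\boldsymbol\tau,\,Q\big\}=-2iM.$$

Therefore $|\langle M\rangle|\le\|B\Phi\|\,\|Q\Phi\|=b\sqrt{2\langle Q\rangle}$, which proves the first inequality. The second follows by taking the expectation of $\frac12\{\mathbf a\cdot\boldsymbol\tau,B\}=\kappa\xi_\parallel+\gamma Q$. ∎

**Lemma 3.** Let $0<\delta\le1$. Suppose that $L(0)$, $d(0)^2$ and $\sup_t(|\nu|+|\dot\nu|)|\langle Z\rangle|$ are all at most $\delta D^2$. Then

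$$L+d^2+y^2\le AD^2\delta^{\theta^N}\quad\text{on }[0,Nt_r],\tag{14}$$

where $A$ depends only on $N$, $k/D$ and $\kappa$.

*Proof.* Measure $\mathbf X,\mathbf P,k,b,y,d$ in units of $D$, and $L,\nu$ in units of $D^2$. We may then set $D=1$. Let $G=L+\nu\langle Z\rangle+2\delta$, so that $G\ge L+\delta$, and let $H(t)=\max_{[0,t]}G$. The function $H$ is locally Lipschitz, $H(0)\le4\delta$, and $\dot H\le(\dot G)_+$ almost everywhere.

By (3), (9) and Lemma 1, $\dot d\le|\langle\mathbf r\rangle-\mathbf X|\le\sqrt{2H}$. With (12), this gives

$$b+d+y\le A\sqrt H.\tag{15}$$

*Near $t_j$.* On a window $|t-t_j|\le h\le t_r/2$ we have $|\dot w|\le Ah$. Then (12) and (15) give $\dot H\le A(hH^{1/2}+H^{3/4}+H)$. The function $\zeta=(H+h^4)^{1/4}$ therefore satisfies $\dot\zeta\le A(1+\zeta)$. For $t'<t''$ in the window, it follows that

$$H(t'')\le A\big(H(t')+h^4\big).\tag{16}$$

*Between $t_j$ and $t_{j+1}$.* Put $z^2=2wy$. The first two terms on the right of (12) form the quadratic form $\frac12(\dot w/w)z^2+\dot\Theta\sqrt{k/w}\,bz$. This is at most $\frac12\Lambda(b^2+z^2)\le\Lambda L$, where

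$$\Lambda=\frac{\dot w}{2w}+\sqrt{\frac{\dot w^2}{4w^2}+\frac{k\dot\Theta^2}w}\ \le\ \frac{\sqrt3+1}{t-t_j}+\frac{\sqrt3-1}{t_{j+1}-t}+A.$$

The last bound uses (10) and (11), which give $\dot w/2w\sim1/(t-t_j)$ and $k\dot\Theta^2/w\sim2/(t-t_j)^2$ near each $t_j$. Integrating $\dot H\le(\Lambda+1)H$ yields

$$H(t_{j+1}-h')\le A\,h^{-(\sqrt3+1)}\,h'^{\,-(\sqrt3-1)}\,H(t_j+h).\tag{17}$$

*Iteration.* Suppose $H(t_j)\le A\varepsilon$ with $\varepsilon\le1$. Choose $h=\frac12t_r\varepsilon^{1/4}$ and $h'=\frac12t_r\varepsilon^{\theta/4}$. By (16), $H(t_j+h)\le A\varepsilon$. By (17), $H(t_{j+1}-h')\le A\varepsilon^\theta$, because

$$1-\frac{\sqrt3+1}4-\theta\,\frac{\sqrt3-1}4=\theta.$$

Applying (16) again gives $H(t_{j+1})\le A\varepsilon^\theta$. Starting from $\varepsilon=\delta$ and using (15), we obtain (14). ∎

The argument works because $\sqrt3+1<4$. An error leaving the ring is amplified at most like $t^{\sqrt3+1}$, whereas (16) forces any newly created error to start as small as $t^4$. The Krasnosel'skii-Krein uniqueness criterion [12] rests on the same kind of comparison.

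*Proof of Theorem 2.* By Lemmas 1 and 3, $\mathrm{err}\le A\delta^{\theta^N/2}$. At $t=0$, Eq. (13) reads

$$L(0)+\gamma^2\lambda\langle Z\rangle=E[\Phi_0]-\tfrac23\mu+\tfrac12k^2\le e_g .$$

In all three cases $\lambda\langle Z\rangle=0$ initially, so $L(0)\le e_g$.

In (a) and (b), Eqs. (5) and (7) give $\sup_t|\langle Z\rangle|=O(\mu^{-1/2})$. In (a), Theorem 1 gives $d(0)\to0$, so we may take $\delta\to0$. In (b), $d(0)=0$ and we may take $\delta=O(\mu^{-1/2})=O(g^{-1/4})$.

In (c), $d(0)=0$ and $|\langle Z\rangle|\le1$, while $\nu=-\dot\Theta/2$ depends only on $t$ and $\gamma/D$. Since $e_g$ is bounded, we may take $\delta=O(D^{-2})$ for all $g$ and $c$. ∎

The proof also identifies the mechanism. For $\lambda=0$ we have $\mathbf p\cdot\boldsymbol\tau-R=B-wQ$. Thus (14) shows that the population of the upper band, where $\mathbf p\cdot\boldsymbol\tau<0$, tends to zero. In these limits the slow oscillation is a precession within the lower band, and interband interference plays no part.

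We can now compute the period. Let $\Omega$ be the time average of $\dot\Theta$. Then $X_x+iX_y$ equals $e^{i\Omega t}$ times a function of period $t_r$. The slow period is $T=2\pi/\Omega$.

**Theorem 3.** Let $s=k/D$ and $W(x)=(x-s)(x+s+sx^2-x^3)$, and let $x_+$ be the zero of $W$ above $s$. Then $T=2\pi F(s)$, where

$$F(s)=\int_s^{x_+}\frac{x\,dx}{\sqrt{W(x)}}\bigg/\int_s^{x_+}\frac{s\,dx}{x\sqrt{W(x)}}.\tag{18}$$

For all $s>0$ one has $s<F(s)<s+2/s$. Moreover,

$$F(s)=s+\frac2s+O(s^{-3})\quad(s\to\infty),\qquad F(s)=1+\frac{2s}\pi+o(s)\quad(s\to0).\tag{19}$$

*Proof.* Set $D=1$ and $x=R$. Equation (10) becomes $\dot x^2=W/x^2$ and $\dot\Theta=s/x^2$, which gives (18).

Denote time averages by bars. Averaging $\frac d{dt}(\mathbf P\cdot\dot{\mathbf P})=1-w^2-xw$ gives $s\bar w+2\overline{w^2}=1$. Hence $\overline{x^2}<s^2+2$. Jensen's inequality and $x\ge s$ then give $s/(s^2+2)<\Omega<1/s$.

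Equation (10) also implies $0\le w\le2/s$. For large $s$, therefore, $\bar w=1/s+O(s^{-3})$ and $\Omega=s^{-1}[1-2s^{-2}+O(s^{-4})]$.

For small $s$, use $\ddot{\mathbf P}+\mathbf P=s\mathbf n$, where $\mathbf n\to-\hat{\mathbf x}$ for $0<t<\pi$. Duhamel's formula gives

$$\mathbf P=\big(-\sin t-s(1-\cos t),\ s\cos t\big)+o(s)\quad\text{in }C^1[0,3\pi/4].$$

The first maximum of $R$ occurs at $t_r/2=\pi/2+s+o(s)$. By then $\Theta$ has advanced by $\pi/2+o(s)$. The ratio of these two quantities is $F$. ∎

Equation (1) corresponds to $F=1+s$. It overestimates the limiting period for every $s\ge2$, by an amount that tends to one trap period. Its slope at small $s$ is $1$ instead of $2/\pi$.

The perpendicular shift is special. For any other direction $\dot w(0)\ne0$, so the orbit enters the disc $|\mathbf P|<k$, where $L$ loses its positivity. Uniform flows inside the Rashba ring are known to be dynamically unstable [13]. This suggests an explanation for the damping of parallel shifts seen in [2], but we do not prove it.

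The complex system behaves differently, because its interactions select a spin direction.

**Theorem 4.** Suppose there is an in-plane vector $\mathbf m_*$ such that

$$|\mathbf m_{12}-\mathbf m_*|^2\le A\,\big(f(\mathbf m)-1\big)\quad\text{on the Bloch sphere}.\tag{20}$$

Shift any ground state by any vector $\mathbf D$. For $\mu\ge2$ and all $t\ge0$,

$$|\langle\boldsymbol\tau_{12}\rangle-\mathbf m_*|\le A\sqrt{\bar U/\mu},\qquad|\langle\mathbf r\rangle-\mathbf D\cos t|\le A\gamma(1+t)\sqrt{\bar U/\mu}.\tag{21}$$

Here $\bar U$ is given by (7) with $\mathbf a_{12}=\mathbf m_*$, and $A$ depends only on $f$. Both errors are $O(g^{-1/4})$ in the TF limit, on bounded time intervals.

*Proof.* The first bound follows from (5), (7) and (20). Put $\mathbf Y=\langle\mathbf r\rangle-\mathbf D\cos t$ and $\boldsymbol\Pi=\langle\mathbf p\rangle-\gamma\mathbf m_*+\mathbf D\sin t$. By (3),

$$\dot{\mathbf Y}=\boldsymbol\Pi-\gamma(\langle\boldsymbol\tau_{12}\rangle-\mathbf m_*),\qquad\dot{\boldsymbol\Pi}=-\mathbf Y.$$

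Initially $\mathbf Y=0$ and $\boldsymbol\Pi=\gamma(\langle\boldsymbol\tau_{12}\rangle-\mathbf m_*)$. The norm $(Y^2+\Pi^2)^{1/2}$ grows at rate at most $\gamma|\langle\boldsymbol\tau_{12}\rangle-\mathbf m_*|$, which proves the second bound. ∎

Condition (20) holds whenever $f$ has a unique nondegenerate minimum. Such interactions form an open set. The set is also dense, since adding $\epsilon(1-\mathbf a\cdot\mathbf m)$ at a minimizer $\mathbf a$ produces such a minimum.

To apply this to the setups of [2], let $\Delta=\chi(a_0-a_1)$, where $a_0,a_1$ are the scattering lengths and $\chi>0$ is the prefactor used there. With $\ell=2-\sqrt2$, the coefficients of the complex system give

$$gf=\text{const}-(3-2\sqrt2)\,\Delta\,\big[2m_3^2+m_2^2-m_1^2-2\ell m_1\big].$$

- For $\Delta<0$, $f-1$ is a positive multiple of $m_3^2+2(1-m_1^2)+2\ell(1-m_1)$. Thus (20) holds with $\mathbf m_*=(1,0)$. Here $\bar U$ does not depend on $\gamma$, so the spin is pinned for all times and every SOC strength once $\mu$ is large compared with $1+D^2$.
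- For $\Delta>0$, $f-1$ is a positive multiple of $m_2^2+3(m_1+\ell/3)^2$. Thus (20) holds with $\mathbf m_*=(-\ell/3,0)$.

The simple system has $gf=\text{const}-\frac13\Delta m_3^2$. It falls under Theorem 2(a) for $\Delta<0$, and under Theorem 4 with $\mathbf m_*=0$ for $\Delta>0$. The two setups therefore have different limiting dynamics for $a_1>a_0$: one precesses, and the other oscillates only at the trap frequency.

For the experimental parameters proposed in [2] (a 20 Hz trap, $\gamma=6$, $D=2$), Theorem 3 places the limiting period between 150 and 184 ms. Equation (1) gives 200 ms. Our results are asymptotic, and the error exponent in Theorem 2 deteriorates with the number of periods. The simulations in [2], with $C_1=10$ and $C_2=6$, have $\mu\approx1.6$ and lie outside the TF limit. We do not determine the corrections at such moderate coupling, or the crossover in which the complex system still shows a slow oscillation.

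In summary, we have derived the COM motion of an interacting Rashba condensate from its G-P equation in the TF limit. Rotation-invariant miscible interactions give precession around the Rashba ring, with period (18). Generic phase-dependent interactions pin the spin and restore Kohn's oscillation.

---

[1] W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).

[2] Y. Zhang, L. Mao, and C. Zhang, Phys. Rev. Lett. **108**, 035302 (2012); arXiv:1102.4045.

[3] Z. Chen and H. Zhai, arXiv:1204.5121.

[4] W. Bao and Y. Cai, arXiv:1407.5815.

[5] J. Larson, B. M. Anderson, and A. Altland, arXiv:1208.2923.

[6] *Momentum-space Aharonov-Bohm interferometry in Rashba spin-orbit coupled Bose-Einstein condensates*, arXiv:1710.06403.

[7] S. Stringari, arXiv:1609.04694.

[8] H. Brezis and T. Gallouët, Nonlinear Anal. **4**, 677 (1980).

[9] C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. **105**, 160403 (2010).

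[10] A. Aftalion and P. Mason, arXiv:1304.2178.

[11] Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000). For the scalar G-P equation, see F. Lin and P. Zhang, Arch. Ration. Mech. Anal. **179**, 79 (2006).

[12] M. A. Krasnosel'skii and S. G. Krein, Usp. Mat. Nauk **11**(1), 209 (1956).

[13] Q. Zhu, C. Zhang, and B. Wu, arXiv:1109.5811.
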